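\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}

\begin{document}

\title{Triangulations with smaller balls than the triangular lattice are quasi-trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Benjamini \& Georgakopoulos showed that a planar triangulation that is not quasi-isometric to a tree has, for every $r$, a ball of radius $r$ with more than $r^2$ vertices. We show that it has one with at least $3r^2+3r+1$ vertices. This is the size of a ball in the triangular lattice, so it is optimal for every $r$. Equality at a single radius forces the triangulation to contain arbitrarily large balls of that lattice. For all sufficiently large $r$ the same bound holds without planarity, provided the cycle space is generated by triangles.
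\end{abstract}

{\bf Keywords:} planar triangulation, uniform volume growth, quasi-tree, triangular lattice, rigidity.

\medskip
{\bf MSC 2020 Classification:} 05C10, 05C12, 51F30, 53C23.

\section{Introduction}

Planar triangulations can have uniform growth of order $r^\alpha$ for any real $\alpha\geq 1$ \cite{BS}. Benjamini \& Georgakopoulos \cite[Theorem 1.1]{BG} discovered that slow growth forces a tree-like shape: unless a planar triangulation is a \emph{quasi-tree}, i.e.\ quasi-isometric to a tree, it has for every $r$ a ball $B_v(r)$ with more than $r^2$ vertices. Our first result determines the exact threshold. Write
\[
\beta(r):=\sup_{v\in V(G)}|B_v(r)| \qquad\text{and}\qquad \tau(r):=3r^2+3r+1 .
\]
Every ball of radius $r$ in the triangular lattice $\T$ has exactly $\tau(r)$ vertices.

\begin{theorem}\label{main}
If a planar triangulation $G$ is not a quasi-tree, then for every $r\in\N$ it has a vertex $v$ with
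\[
|B_v(r)|\geq 3r^2+3r+1 .
\]
\end{theorem}

Since $\T$ is not a quasi-tree, this is best possible for every $r$. As in \cite{BG}, the number of ends is unrestricted. Finitely many handles or cross-caps make no difference:

\begin{corollary}\label{genus}
Let $G$ be the graph of a triangulation of a connected surface of finite genus without boundary. If $G$ is not a quasi-tree, then $\beta(r)\geq\tau(r)$ for every $r\in\N$.
\end{corollary}

Our next result says that the lattice is the only reason for equality.

\begin{theorem}\label{rigid}
Let $G$ be a planar triangulation that is not a quasi-tree. If $\beta(r)=\tau(r)$ for one value $r\geq1$, then for every $\rho\in\N$ some ball of radius $\rho$ in $G$ induces a graph isomorphic to the ball of radius $\rho$ in $\T$.
\end{theorem}

One cannot conclude that $G=\T$; an example is given at the end of Section~\ref{sec rigid}.

\medskip
Benjamini \& Georgakopoulos also obtained a quadratic lower bound for graphs, planar or not, whose cycle space is generated by cycles of bounded length \cite[Theorem 1.3]{BG}. For triangles their constant is $4/25$. We show that the optimal constant is $3$ here too, and that even the lower order terms of Theorem~\ref{main} survive.

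\begin{theorem}\label{general}
Let $G$ be a connected graph whose cycle space is generated by triangles. If $G$ is not a quasi-tree, then at least one of the following holds:
\begin{enumerate}
\item $\beta(r)\geq 3r^2+3r+1$ for every $r\in\N$;
\item $\liminf_{r\to\infty}\beta(r)/r^2>3$.
\end{enumerate}
In particular, $\beta(r)\geq 3r^2+3r+1$ for all but finitely many $r$.
\end{theorem}

We have not been able to decide whether the first alternative always holds; see Problem~\ref{prob all}.

\medskip
To our knowledge, $r^2$ was the best bound available in the setting of Theorem~\ref{main}. Papasoglu \cite{Pap} proved that a graph with $\beta(r)=o(r^{k+1})$ has asymptotic dimension at most $k$. Together with \cite{FW} and \cite[Theorem 1.4]{BG} this recovers the qualitative statements above, but not the constants. Lower bounds on the number of vertices in balls of essential simplicial complexes were given by Avvakumov, Balitskiy, Hubard \& Karasev \cite{ABHK}.

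The closest precedents are Riemannian. Gromov \cite[\S5.2]{Gro} showed that a closed aspherical surface of systole $2R$ has a ball of radius $R$ and area at least $3R^2$; see also \cite[\S2.3]{CK}. Our Lemma~\ref{count} was inspired by that estimate and should be regarded as a discrete counterpart of it. For triangulations the constant $3$ is sharp, and the count can be made exact. Recently Chodosh \& Vikman \cite{CV} used uniformization to show that the universal cover of a Riemannian 2-torus has, for every $r$, a ball of radius $r$ and area at least $\pi r^2$, and a strictly larger one unless it is flat. Applied to universal covers of triangulated tori, Theorems~\ref{main} and~\ref{rigid} give the combinatorial version of this, with $\tau(r)$ in place of $\pi r^2$ and `6-regular' in place of `flat'. In the proof of Theorem~\ref{general} we compare spheres with a minimum separator, an idea we take from Guth \cite{Guth} and, for graphs, from \cite{ABHK,Pap}.

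\section{Preliminaries}

\subsection{Basic definitions}

Our graphs are simple and connected, with graph distance $d$. We write $B_v(r)$ and $S_v(r)$ for the sets of vertices at distance at most $r$ and exactly $r$ from $v$. If the degrees are unbounded then $\beta(r)=\infty$ for all $r\geq1$, and there is nothing to prove. So we assume throughout that $G$ has finite maximum degree $\Delta$.

As in \cite{BG}, we call a plane graph a \emph{planar triangulation} if each of its edges lies on two triangles that bound faces. These \emph{facial} triangles form a triangulated open subsurface of the sphere. In particular, the edges opposite to a vertex $v$ in its facial triangles form a cycle through all neighbours of $v$, the \emph{link} of $v$. A surface has \emph{finite genus} if it is homeomorphic to an open subset of a closed surface.

Sets of edges are added modulo 2. The \emph{cycle space} $\cC(G)$ consists of the finite sums of cycles. For a finite or infinite set $\Sigma$ of triangles, $V(\Sigma)$ is the set of their vertices, and $\partial\Sigma$ is the set of edges lying in an odd number of them.

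An edge \emph{leaves} a vertex set $A$ if exactly one of its ends is in $A$. The other end is its \emph{outer end}, and $N(A)$ is the set of all outer ends. A function $\psi\colon V(G)\to\Z$ is \emph{Lipschitz} if it changes by at most 1 along every edge. We will find vertices by means of the following version of Sperner's lemma.

\begin{lemma}\label{sperner}
Let $\Sigma$ be a set of triangles, $A$ a finite vertex set, $\psi$ a Lipschitz function and $s\in\Z$. Suppose that an odd number of edges of $\partial\Sigma$ leave $A$ with outer end in $\{\psi<s\}$. Then some $w\in V(\Sigma)\cap N(A)$ has $\psi(w)=s$.
\end{lemma}
\begin{proof}
Let $A':=\{\psi<s\}\sm A$. By double counting, some triangle of $\Sigma$ has an odd number of $A$--$A'$ edges, and hence exactly one. Its third vertex $w$ lies in neither $A$ nor $A'$, and has a neighbour in each. So $w\in N(A)$ and $\psi(w)=s$.
\end{proof}

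\subsection{Manning's theorem}

We say that $G$ has the \emph{$\delta$-bottleneck property} if any two vertices $x,y$ have a midpoint, possibly in the middle of an edge, that is within distance $\delta$ of every $x$--$y$ path.

\begin{theorem}[\cite{Man}]\label{manning}
The quasi-trees are exactly the graphs that have the $\delta$-bottleneck property for some $\delta$.
\end{theorem}

Following \cite{BG}, we start all our proofs from a failure of this property.

\begin{lemma}\label{fat}
Let $L\geq1$ be an integer, and suppose that $G$ does not have the $(L+1)$-bottleneck property. Then $G$ has a cycle $C$ containing a geodesic $z_{-L}\dots z_L$ such that no other vertex of $C$ lies in $B_{z_0}(L)$.
\end{lemma}
\begin{proof}
Let $x,y$ witness the failure. Index an $x$--$y$ geodesic so that $z_0$ is within $1/2$ of its midpoint. Some $x$--$y$ path avoids $B_{z_0}(L)$. Together with the two parts of the geodesic outside this ball, it contains a $z_{-L-1}$--$z_{L+1}$ path avoiding the ball. This closes $z_{-L-1}\dots z_{L+1}$ to a cycle.
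\end{proof}

\section{Results for Triangulations}

We will count the spheres centred on a geodesic separately on its two sides. The following definition does not mention planarity, so that we can use it again in Section~\ref{sec general}.

\begin{definition}
Let $n,r\geq1$, let $\Gamma=z_{1-r}\dots z_{n+r}$ be a geodesic, and let $\Omega:=\bigcup_{i=1}^nB_{z_i}(r)$. We call $z_1,\dots,z_n$ the \emph{inner} vertices of $\Gamma$. We say that $\Gamma$ is \emph{$r$-two-sided} if there are sets of triangles $\Sigma^+,\Sigma^-$ such that
\begin{itemize}
\item[(a)] for either sign, an edge with both ends in $\Omega$ lies in $\partial\Sigma^\pm$ if and only if it lies on $\Gamma$;
\item[(b)] $V(\Sigma^+)\cap V(\Sigma^-)\cap\Omega\subseteq V(\Gamma)$.
\end{itemize}
\end{definition}

\begin{lemma}\label{count}
If $\Gamma$ is $r$-two-sided, then
\begin{equation}\label{spheres}
\sum_{i=1}^n|S_{z_i}(t)|\geq 6tn-2t^2\qquad\text{for } 1\leq t\leq r.
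\end{equation}
If moreover $n>2r^3$, then $|B_{z_i}(r)|\geq\tau(r)$ for some inner vertex $z_i$.
\end{lemma}
\begin{proof}
Fix $t$, and let $a,a+t,\dots,a+(m-1)t$ be the elements in $[1,n]$ of one residue class modulo $t$, where $m\geq1$. Put $x_k:=z_{a+(k-1)t}$ for $0\leq k\leq m+1$. For $1\leq k\leq m$ let
\[
A_k:=B_{x_k}(t-1),\qquad S_k:=S_{x_k}(t)=N(A_k),
\]
and let $U:=A_1\cup\dots\cup A_m$. As $\Gamma$ is a geodesic, it meets $S_k$ exactly in $x_{k-1}$ and $x_{k+1}$, and it meets $U$ exactly in the vertices strictly between $x_0$ and $x_{m+1}$.

Let $\Sigma$ be one of $\Sigma^\pm$, and let $Y:=V(\Sigma)\sm V(\Gamma)$. By (a), exactly two edges of $\partial\Sigma$ leave $A_k$, with outer ends $x_{k-1}$ and $x_{k+1}$. If $l=k\pm1$, then these two ends have distances $0$ and $2t$ from $x_l$. So Lemma~\ref{sperner}, with $\psi=d(x_l,\cdot)$, gives
\begin{equation}\label{legs}
Y\cap S_k\cap S_{x_l}(s)\neq\emptyset\qquad\text{for } l=k\pm1,\ 1\leq s\leq t.
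\end{equation}

We first count inside $U$. If $1\leq l\leq m$ and $s<t$, then the vertex provided by \eqref{legs} lies in $A_l\subseteq U$. For fixed $k$ these vertices are distinct, because $d(x_{k-1},x_{k+1})=2t$. Hence
\begin{equation}\label{inside}
\sum_{k=1}^m|Y\cap S_k\cap U|\geq 2(m-1)(t-1).
\end{equation}

Next we count in $N(U)$. Exactly two edges of $\partial\Sigma$ leave $U$, with outer ends $x_0$ and $x_{m+1}$. By Lemma~\ref{sperner}, the function $d(x_0,\cdot)$ takes each of the values $1,\dots,(m+1)t-1$ on $Y\cap N(U)$. Thus $|Y\cap N(U)|\geq(m+1)t-1$.

Some of these vertices lie on several spheres. For $1\leq k<m$, the case $s=t$ of \eqref{legs} provides $p_k\in Y\cap S_k\cap S_{k+1}$. Every $x_j$ with $j\notin\{k,k+1\}$ has distance at least $2t$ from one of $x_k,x_{k+1}$, and hence at least $t$ from $p_k$. So $p_k\in N(U)$. Each vertex of $N(U)$ lies in some $S_k$, and a vertex that equals $p_k$ for $j$ values of $k$ lies in at least $j+1$ of the spheres. Therefore
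\begin{equation}\label{outside}
\sum_{k=1}^m|Y\cap S_k\cap N(U)|\geq (m+1)t-1+(m-1).
\end{equation}

Adding \eqref{inside} and \eqref{outside} gives $\sum_k|Y\cap S_k|\geq(3t-1)m-t$. By (b), the two choices of $Y$ are disjoint within $\Omega$. Including the two vertices of each $S_k$ on $\Gamma$, we obtain
\[
\sum_{k=1}^m|S_k|\geq 2\big((3t-1)m-t\big)+2m=6tm-2t.
\]
Summing over the at most $t$ residue classes proves \eqref{spheres}. Summing \eqref{spheres} over $t$ and adding the centres yields $\sum_i|B_{z_i}(r)|\geq n\tau(r)-2r^3$. If $n>2r^3$, then the average of the integers $|B_{z_i}(r)|$ exceeds $\tau(r)-1$.
\end{proof}

In the plane, the two sides come from the Jordan curve theorem.

\begin{lemma}\label{sides}
Let $G$ be a planar triangulation, let $\Gamma=z_{1-r}\dots z_{n+r}$ be a geodesic, and define $\Omega$ as above. Suppose that some $Z\in\cC(G)$ contains $E(\Gamma)$, and that every vertex of $\Omega$ incident with $Z$ lies on $\Gamma$. Then $\Gamma$ is $r$-two-sided.
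\end{lemma}
\begin{proof}
Write $Z$ as a sum of cycles. Put a facial triangle in $\Sigma^+$ or $\Sigma^-$ according to whether its face is inside an odd or an even number of them. Then $\partial\Sigma^+=\partial\Sigma^-=Z$. This gives (a), since geodesics are induced paths. If $v$ is not incident with $Z$, then consecutive facial triangles around $v$ are in the same class, and hence all of them are. This gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume $r\geq1$. Let $L:=r^3+r$. By Theorem~\ref{manning} there is a cycle $C$ as in Lemma~\ref{fat}. By Lemma~\ref{sides}, the geodesic $z_{-L}\dots z_L$ is $r$-two-sided. It has $2r^3+1$ inner vertices, so Lemma~\ref{count} applies.
\end{proof}

{\bf Remark:} The proof also says something about finite triangulations. Any planar triangulation with $\beta(r)<\tau(r)$ for some $r$ has the $(r^3+r+1)$-bottleneck property.

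\begin{proof}[Proof of Corollary~\ref{genus}]
View the surface as an open subset of a closed surface $M$. As $H_1(M;\Z_2)$ is finite, there is a finite subgraph $H$ of $G$ such that every cycle of $G$ is homologous in $M$ to a sum of cycles of $H$. Take $C$ from Lemma~\ref{fat} with $L$ large, and add such a sum to it to obtain a null-homologous $Z\in\cC(G)$. Every closed walk in the dual graph crosses $Z$ an even number of times. So the faces split into classes $\Sigma^\pm$ with $\partial\Sigma^\pm=Z$.

Each vertex of $H$ is within distance $r$ of at most $2r+1$ of the $z_i$. Thus for large $L$ there are more than $2r^3$ consecutive $z_i$ with $|i|\leq L-r$ whose $r$-balls avoid $H$. As in Lemma~\ref{sides}, they are the inner vertices of an $r$-two-sided geodesic, and Lemma~\ref{count} applies.
\end{proof}

\subsection{The case of equality}\label{sec rigid}

Since \eqref{spheres} holds for each $t$ separately, equality for one radius $r$ forces the average degree along a long two-sided geodesic to be close to 6. We will apply this to many geodesics running next to each other.

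\begin{proof}[Proof of Theorem~\ref{rigid}]
Fix $\rho\geq1$ and put $R:=2\rho+1$; we will find a lattice ball of radius $\rho-1$. Take $C$ and $z_{-L}\dots z_L$ from Lemma~\ref{fat} with $L$ large. In this proof $O(1)$ denotes a bound that depends on $r$ and $\rho$ but not on $L$. Let $X_j$ be the set of vertices within distance $j$ of $X_0:=\{z_i: |i|\leq L/2\}$, and let $h:=d(z_{-L},\cdot)$. A step of a walk is \emph{rising} if it increases $h$ by 1. A path is \emph{rising} if all its steps are. Rising paths are geodesics.

We first show that
\begin{equation}\label{degsum}
\sum_{v\in P}(\deg v-6)\leq O(1)\qquad\text{for every rising path $P$ in $X_{R+1}$.}
\end{equation}
We may assume that $P$ is long. Join its first and last vertices to vertices $z_a,z_b\in X_0$ by paths of length at most $R+1$. Let $Z\in\cC(G)$ be the sum of these two paths, $P$, $z_a\dots z_b$ and $C$. Obtain $P'$ from $P$ by deleting $R+r+2$ vertices at each end. A vertex within distance $r$ of $P'$ lies in $B_{z_0}(L)$. Its value of $h$ is strictly between $h(z_a)$ and $h(z_b)$, and is not attained on the two joining paths. So the edges of $Z$ at such a vertex are precisely its edges in $P$. By Lemma~\ref{sides}, $P'$ is $r$-two-sided. The $r$-balls around its $n$ inner vertices have total size at most $n\tau(r)$. Subtracting the centres, and \eqref{spheres} for $2\leq t\leq r$, leaves a degree sum of at most $6n+O(1)$. This proves \eqref{degsum}.

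Now let $P=v_0\dots v_n$ be a rising path in $X_R$ with $n\geq2$. For $0<i<n$, the non-adjacent vertices $v_{i-1},v_{i+1}$ cut the link of $v_i$ into a left and a right arc. Call the interiors of these arcs the two \emph{fans} at $v_i$. They are non-empty paths disjoint from $P$, and we direct them from $v_{i-1}$ towards $v_{i+1}$. The left fan at $v_i$ ends where the left fan at $v_{i+1}$ begins, namely at the apex of the left facial triangle on $v_iv_{i+1}$. Thus the left fans concatenate to a walk, and so do the right fans.

These two walks have $\sum_{0<i<n}(\deg v_i-4)$ steps in total. Each leads from a neighbour of $v_0$ to a neighbour of $v_n$, so it has at least $n-2$ rising steps. Using \eqref{degsum}, we get
\begin{equation}\label{nonrising}
0\leq\#\{\text{non-rising steps of the two walks}\}\leq 2+\sum_{0<i<n}(\deg v_i-6)\leq O(1).
\end{equation}
In particular, if $P$ lies in $X_j$, then $P$ and its neighbours are covered by $O(1)$ rising paths in $X_{j+1}$, where single vertices count as paths. By induction, $X_R$ is a union of $O(1)$ rising paths.

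We claim that $P$ has only $O(1)$ vertices of degree less than 6. Let $v_i$ be such a vertex. By \eqref{nonrising}, after discarding $O(1)$ indices we may assume that $2\leq i\leq n-2$ and that the fans at $v_{i-1}$ and $v_{i+1}$ are rising. One fan at $v_i$, say the left one, is a single vertex $u_i$. It is adjacent to $v_{i-1}$ and $v_{i+1}$, so $h(u_i)=h(v_i)$. Hence $u_i$ is not adjacent to $v_{i-2}$ or $v_{i+2}$. It therefore has a predecessor $u'$ in the left fan at $v_{i-1}$, and a successor $u''$ in the left fan at $v_{i+1}$. The link of $u_i$ contains the path $u'v_{i-1}v_iv_{i+1}u''$. The ends of this path are distinct and non-adjacent, since $h(u'')=h(u')+2$. Thus $\deg u_i\geq6>\deg v_i$.

Replace $v_i$ by $u_i$ for all these $i$ of a fixed parity. The result is a rising path in $X_{R+1}$, and each replacement increases $\sum(\deg v-6)$. This sum is at least $-O(1)$ before the replacements by \eqref{nonrising}, and at most $O(1)$ afterwards by \eqref{degsum}. This proves the claim. By \eqref{degsum} again, $P$ has only $O(1)$ vertices of degree greater than 6.

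So all but $O(1)$ vertices of $X_R$ have degree 6. For large $L$ we thus find more than $2\rho^3$ consecutive $z_i\in X_0$ whose $R$-balls contain only vertices of degree 6. By Lemmas~\ref{sides} and~\ref{count}, one of them, $z$ say, satisfies $|B_z(\rho)|\geq\tau(\rho)$.

Make every facial triangle equilateral with side length 1. The piecewise linear extension of $d(z,\cdot)$ has gradient of norm at most $2/\sqrt3$. So curves of length $\rho$ from $z$ only meet triangles with all vertices in $B_z(R)$, where the surface is flat. The exponential map at $z$ therefore gives a graph homomorphism $\varphi$ from a ball $B_o(\rho)$ of $\T$ to $G$, with $\varphi(o)=z$, that is bijective on the neighbourhood of every vertex of $B_o(\rho-1)$. Paths of length at most $\rho$ from $z$ lift under $\varphi$, so its image is $B_z(\rho)$. As $|B_z(\rho)|\geq\tau(\rho)$, it is injective. Hence it restricts to an isomorphism between the graphs induced by the balls of radius $\rho-1$.
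\end{proof}

We close the section with an extremal example other than $\T$. Glue five $60^\circ$ sectors of $\T$ cyclically around a common apex. The resulting cone is not a quasi-tree. Given a vertex $v$, consider the ray opposite to a sector containing $v$. A path from $v$ to this ray must cross a $120^\circ$ wedge, and passing through the apex is a shortest way to do so. Hence every vertex is joined to $v$ by a geodesic that survives when the cone is cut open along the ray. The cut cone is a subgraph of $\T$, so $|B_v(r)|\leq\tau(r)$. Thus $\beta=\tau$ for the cone.

\section{Results for Graphs}\label{sec general}

Without planarity, the geodesic of Lemma~\ref{fat} may have only one side; think of the boundary of a half-plane. We will use a minimum separator instead. This does have two sides, but it need not be a geodesic, or even a path. We show that in a suitable window it is nearly a geodesic. If it is exactly one on a long stretch, then Lemma~\ref{count} applies. Otherwise it has a surplus of vertices, which outweighs the errors in an approximate version of that lemma.

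Throughout this section, $G$ is a counterexample to Theorem~\ref{general}. Fix $r_0\geq1$ with $\beta(r_0)<\tau(r_0)$, and put $\kappa:=2r_0^3+2r_0+1$. By Lemma~\ref{count},
\begin{equation}\label{noclean}
\text{no geodesic with $\kappa$ vertices is $r_0$-two-sided.}
\end{equation}
Since the second alternative of the theorem fails too, the set
\[
\cR:=\Big\{r\geq1:\ \beta(r)\leq\big(3+\tfrac1{2\kappa}\big)r^2\Big\}
\]
is infinite. Note that $\beta(r)\leq3.1r^2$ for $r\in\cR$.

\subsection{A minimum separator}

\begin{lemma}\label{wall}
There is a function $\lambda\colon\N\to\N$ with $\lambda(s)\geq s$ such that for every integer $q\geq2$ there exist
\begin{itemize}
\item a set $W$ of at most $150q$ vertices, a set $F$ of edges of $G[W]$, and sets of triangles $\Sigma^+,\Sigma^-$,
\item a path $P$ and a family $\cZ$ of cycles, all contained in $F$ and pairwise edge-disjoint, and
\item a subpath $D$ of $P$ whose ends have distance at least $q$,
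\end{itemize}
with the following properties, where $\Lambda$ is the set of vertices within distance $q$ of $D$.
\begin{itemize}
\item[(W1)] For either sign, an edge with an end in $\Lambda$ lies in $\partial\Sigma^\pm$ if and only if it lies in $F$. Moreover, $V(\Sigma^+)\cap V(\Sigma^-)\subseteq W$.
\item[(W2)] $|N(U)|\geq2|W\cap U|$ for every $U\subseteq\Lambda$.
\item[(W3)] If $\lambda(s)\leq q$ and $x\in D$, then every edge of $F$ with an end in $B_x(s)$ lies either on a cycle in $\cZ$ of length at most $\lambda(s)$, or on the subpath of $P$ of length $2\lambda(s)$ centred at $x$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose $L\in\cR$ very large compared with $q$, and take $C$ and the $z_i$ from Lemma~\ref{fat}. There is a finite set of triangles $\Sigma$ with $\partial\Sigma=E(C)$. Let $f:=d(z_0,\cdot)$ and $g:=d(z_L,\cdot)$.

Consider the sets $\{f\in J,\ g=c\}$, where $J$ runs through a largest family of disjoint intervals of $5q+1$ integers in $[L/2,3L/4]$, and $c$ through the integers in $[3L/4,5L/4]$. These are $(1-o(1))L^2/(8(5q+1))$ disjoint subsets of $B_{z_0}(L)$. As $L\in\cR$, one of them has at most $150q$ vertices. Call it $W_0$, and let $J=[j_0,j_0+5q]$ and $c$ be its parameters.

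The distance from $W_0$ to $C$ is at least $L/8$. Indeed, a vertex of $C$ closer than this would be some $z_{\pm i}$ with $i>3L/8$, and then its value $L\mp i$ of $g$ would differ from $c$ by more than $L/8$.

Let $X:=\{f\in J\}$. A \emph{wall} is a partition $X=X^-\cup W\cup X^+$ such that there is no $X^-$--$X^+$ edge, $z_{\pm i}\in X^\pm$ for all $i\in J$, and $W\cap\{f=j_0\}\subseteq W_0$. Comparing $g$ with $c$ defines a wall with $W=W_0$. Fix a wall with $|W|$ minimum. Then $|W|\leq150q$, and $W$ avoids $C$.

Among the triangles of $\Sigma$ contained in $X$, let $\Sigma^+$ consist of those that meet $X^+$, and $\Sigma^-$ of the rest. Then $V(\Sigma^\pm)\subseteq X^\pm\cup W$. Let $F$ be the set of edges of $\partial\Sigma^+$ with both ends in $W$.

Let $X^\circ:=\{j_0<f<j_0+5q\}$, and let $e$ be an edge with an end in $X^\circ$. Every triangle containing $e$ lies in $X$. If $e$ has an end in $X^\pm$, then all triangles of $\Sigma$ containing $e$ belong to $\Sigma^\pm$. If both ends of $e$ are in $W$, then $e\notin\partial\Sigma$, so $e$ lies in both or neither of $\partial\Sigma^+,\partial\Sigma^-$. Consequently, on the edges with an end in $X^\circ$,
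\begin{equation}\label{bdry}
\partial\Sigma^\pm\ \text{ coincides with }\ F\cup\{z_{\pm i}z_{\pm(i+1)}: j_0\leq i<j_0+5q\}.
\end{equation}
Since $\partial\Sigma^+\in\cC(G)$, it follows that $F$ has even degree at each vertex of $X^\circ$, and that an odd number of its edges join the levels $f=j_0$ and $f=j_0+1$.

Starting from $F$, repeatedly delete the edges of a shortest cycle until no cycle is left. Let $\cZ$ be the family of deleted cycles. The remaining forest still has both parity properties. So one of its components has an odd number of edges between the levels $j_0$ and $j_0+1$. An even number of the edges of that component leave $X^\circ$, so it also meets the level $j_0+5q$. Let $P$ be a path in it from level $j_0$ to level $j_0+5q$. Let $D$ be a subpath from level $j_0+2q$ to level $j_0+3q$ that stays between these levels.

Then $\Lambda\cup N(\Lambda)\subseteq X^\circ$. Since $P$ starts in $W_0$ and has at most $150q$ vertices, $\Lambda\cup N(\Lambda)$ avoids $C$ when $L$ is large. So (W1) follows from \eqref{bdry}.

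For $U\subseteq\Lambda$, the three sets
\[
X^-\cup U,\qquad (W\sm U)\cup(N(U)\cap X^+),\qquad X^+\sm(U\cup N(U))
\]
again form a wall. Hence $|N(U)\cap X^+|\geq|W\cap U|$. The same holds with $X^-$ in place of $X^+$, and (W2) follows.

For (W3), let $r'$ be the least element of $\cR$ with $r'\geq10(s+1)$, and put $\lambda(s):=4r'$. Let $F'$ be $F$ without the cycles in $\cZ$ of length at most $4r'$. As we always deleted a shortest cycle, $F'$ has no cycle of length at most $4r'$. Suppose that an edge $e$ with an end $y\in B_x(s)$ violates (W3). Let $P_x$ be the subpath of $P$ of length $2r'$ centred at $x$.

There is a path $Q$ in $F'$ of length $2r'$, centred at $y$ and edge-disjoint from $P_x$. Indeed, if $e$ lies on $P$, we take a subpath of $P$. If not, then $e\in F'\sm E(P)$, and this edge set has even degrees on $\Lambda$. So we can walk $r'$ steps in it in two directions from $y$ without backtracking, and the result is a path since $F'$ has no short cycles.

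For the same reason $Q$ and $P_x$ share at most one vertex. Thus $|W\cap B_x(t)|\geq4t-2s$ for $0\leq t<r'$. Applying (W2) to these balls gives
\[
|B_x(r')|\geq\sum_{t=0}^{r'-1}(8t-4s)=4r'(r'-1-s)\geq3.6\,r'^2,
\]
which contradicts $r'\in\cR$.
\end{proof}

\subsection{A nearly geodesic window}

Next we find a scale $r\in\cR$ and a stretch of $D$ near which $F$ consists of an almost geodesic path and short cycles.

\begin{lemma}\label{window}
Let $0<\eps\leq1/100$, and let $K\geq2$ be an integer. For arbitrarily large $r\in\cR$ there are objects as in Lemma~\ref{wall} with $q\geq r$, a subpath $D'$ of $D$, a Lipschitz function $b$, and an interval $I$ of $Kr$ integers, such that the following hold. Here $I^+$ is $I$ extended by $r$ on each side.
\begin{itemize}
\item[(D1)] The value of $b$ is below $I^+$ at the first vertex of $D'$, and above $I^+$ at the last.
\item[(D2)] If $x,y\in D'$ and $b(x),b(y)\in I^+$, then $d(x,y)\leq|b(x)-b(y)|+\eps r$.
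\item[(D3)] If $x\in D'$ and $b(x)\in I$, then every edge of $F$ with an end in $B_x(r)$ lies on $D'$ or on a cycle in $\cZ$ of length at most $\eps r$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $\eta:=\eps/(64(K+4))$, and fix an integer $M\geq(150+75\Delta)/\eta$. Choose integers $1=\ell_0<r_1<\ell_1<\dots<r_M<\ell_M$, with $r_1$ as large as we wish, such that
\[
r_j\in\cR,\qquad \ell_{j-1}\leq\eps r_j/8,\qquad \ell_{j-1}\mid\ell_j,\qquad \ell_j\geq10^4(K+4)\lambda(5r_j).
\]
Apply Lemma~\ref{wall} with $q:=2\ell_M$. Discard fewer than $\ell_M$ edges at the end of $D$, so that $\ell_M$ divides its length. Its ends still have distance at least $q/2$.

We first choose the scale. Cut $D$ into subpaths of length $\ell_j$, and let $\pi_j$ be the sum, over these subpaths, of the distance between the two ends. By the triangle inequality, $150q\geq\pi_0\geq\dots\geq\pi_M\geq q/2$. Let $E_j$ be the set of edges on the cycles in $\cZ$ with length in $(\ell_{j-1},\ell_j]$. Then $\sum_j|E_j|\leq|F|\leq75\Delta q$. Hence some $j$ satisfies
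\[
\pi_{j-1}-\pi_j+|E_j|\leq\eta q .
\]
Fix this $j$, and put $r:=r_j$ and $\ell:=\ell_{j-1}$.

We now choose $D'$ among the subpaths of length $\ell_j$ into which we cut $D$, which we call \emph{pieces}. For a piece, let $a$ and $p$ be its contributions to $\pi_j$ and $\pi_{j-1}$. Let $e$ be the number of edges of $E_j$ with an end within distance $2r$ of it. Two pieces that count the same edge come within distance $5r$ of each other, so they are consecutive by (W3). Thus each edge is counted at most twice, and the non-negative numbers $p-a+e$ sum to at most $2\eta q$. The pieces with $a<\ell_j/600$ contribute at most $q/4$ to $\pi_j$, so the others contribute at least $q/4$. Hence some piece $D'$ has
\[
a\geq\ell_j/600\qquad\text{and}\qquad p-a+e\leq8\eta a .
\]

Let $y_0,y_1,\dots$ be every $\ell$th vertex of $D'$, starting with the first, and let $b:=d(y_0,\cdot)$. So $b$ runs from $0$ to $a$ along $D'$. We place weights on the integers. For each $i$, put the weight
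\[
\xi_i:=d(y_i,y_{i+1})-\big(b(y_{i+1})-b(y_i)\big)\geq0
\]
at $b(y_i)$. For each of the $e$ edges counted by $D'$, put weight 1 at the value of $b$ at one of its ends. The total weight is $p-a+e$. Since $a\geq80(K+4)r$, the range $[a/3,2a/3]$ contains at least $a/(4(K+4)r)$ disjoint intervals of $(K+4)r$ integers. One of them, $I^*$, carries weight at most $32\eta(K+4)r=\eps r/2$. Let $I$ consist of its middle $Kr$ integers. Then (D1) holds.

For (D2), choose $y_i$ and $y_{i'}$ within distance $\ell$ of $x$ and $y$, say with $i\leq i'$. Their values of $b$ have distance at least $r-\ell$ from the complement of $I^*$. Suppose the sequence $b(y_i),\dots,b(y_{i'})$ leaves $I^*$. Then, on its way back from above or on its way out below, it descends by at least $r-2\ell$ in consecutive steps that all start in $I^*$. The weight of a step is at least its descent, so $I^*$ would carry weight more than $\eps r/2$. Thus the sequence stays in $I^*$, and
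\[
d(y_i,y_{i'})\leq b(y_{i'})-b(y_i)+\xi_i+\dots+\xi_{i'-1}\leq b(y_{i'})-b(y_i)+\eps r/2.
\]
As $4\ell\leq\eps r/2$, this gives (D2).

For (D3), note that $x$ is at least $a/3>\lambda(5r)$ steps away from both ends of $D'$. By (W3), an edge of $F$ with an end in $B_x(r)$ lies on $D'$ or on a cycle in $\cZ$ of length at most $\ell_j$. If this cycle were longer than $\eps r$, its edges would belong to $E_j$, and more than $\eps r$ of them would have both ends in $B_x(2r)$. Each of those puts weight 1 in $I^*$, which is impossible.
\end{proof}

\subsection{Counting spheres in the window}

\begin{proof}[Proof of Theorem~\ref{general}]
Let $0<\theta\leq1/10$. Apply Lemma~\ref{window} with $\eps:=\theta^2$ and some $K\geq2$, taking $r\in\cR$ large in terms of $\theta$ and $r_0$. In particular, we assume $\eps r\geq r_0+1$. For each $i\in I$ choose $x_i\in D'$ with $b(x_i)=i$. We will estimate $\sum_{i\in I}|S_{x_i}(t)|$ for the integers $t$ with
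\begin{equation}\label{range}
\theta r\leq t\leq(1-2\theta)r .
\end{equation}
Note that these satisfy $t\geq10\eps r$.

\medskip
We begin with the analogue of \eqref{legs}. Fix $i\in I$ and write $x:=x_i$. Consider the triples $(t,\sigma,s)$ of integers with $t$ as in \eqref{range}, $\sigma=\pm1$, $i+\sigma t\in I$ and $2\eps r<s<t$. Writing $x':=x_{i+\sigma t}$, call the triple \emph{bad} for $i$ if some cycle in $\cZ$ meets both $S_x(t)$ and $S_{x'}(s)$, or if $W$ meets $S_x(t)\cap S_{x'}(s)$. We claim that
\begin{equation}\label{legs2}
|S_x(t)\cap S_{x'}(s)|\geq2\qquad\text{unless the triple is bad.}
\end{equation}

By symmetry we may take $\sigma=1$. Let $A:=B_x(t-1)$. Call an edge \emph{relevant} if it leaves $A$ and its outer end has distance less than $s$ from $x'$. Let $y$ be the outer end of an edge of $D'$ leaving $A$. By (D2), $t-\eps r\leq|b(y)-i|\leq t$. If $b(y)>i$, then $d(y,x')\leq2\eps r<s$, again by (D2). If $b(y)<i$, then $d(y,x')>t$. Moreover, $A$ contains all vertices of $D'$ with $b=i$. So the relevant edges of $D'$ are exactly its edges leaving $A\cup\{b\leq i\}$. By (D1), their number is odd.

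If the triple is not bad, then a cycle in $\cZ$ with an edge leaving $A$ avoids $S_{x'}(s)$. So all or none of its edges leaving $A$ are relevant, and either way it has an even number of relevant edges. By (D3) and (W1), each of $\partial\Sigma^+,\partial\Sigma^-$ therefore has an odd number of relevant edges. Lemma~\ref{sperner} yields a vertex of $V(\Sigma^+)$ and a vertex of $V(\Sigma^-)$ in $S_x(t)\cap S_{x'}(s)$. They are not in $W$, so they are distinct by (W1). This proves \eqref{legs2}.

Few triples are bad. Let $B:=B_x(\lfloor(1-\theta)r\rfloor)$. By (W2), each of the at least $\theta r$ spheres around $x$ that make up $B_x(r)\sm B$ has at least $2|W\cap B|$ vertices. As $r\in\cR$, this gives $|W\cap B|\leq2r/\theta$. By (D3), the cycles in $\cZ$ that come within distance $(1-2\theta)r$ of $x$ have length at most $\eps r$. So they lie in $B$, and their total length is at most $\Delta r/\theta$. A cycle of length $l$ makes at most $2l^2$ triples bad: there are at most $l$ choices for $t$, two for $\sigma$, and then at most $l$ for $s$. A vertex of $W\cap B$ lies in $S_x(t)\cap S_{x'}(s)$ for at most two triples. Hence, for large $r$,
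\begin{equation}\label{bad}
\#\{\text{bad triples for } i\}\leq 2\eps r\cdot\frac{\Delta r}{\theta}+\frac{4r}{\theta}\leq3\Delta\theta r^2 .
\end{equation}

\medskip
We turn to the analogue of \eqref{outside}, which is where we gain. Fix $t$ as in \eqref{range}. Let $i_1<\dots<i_m$ be the elements in $I$ of one residue class modulo $t$, and let $U:=\bigcup_kB_{x_{i_k}}(t-1)$. By (D2), each $y\in D'$ with $i_1\leq b(y)\leq i_m$ is within distance $t/2+\eps r$ of some $x_{i_k}$, so $B_y(r_0)\subseteq U$. In particular, each of the $(m-1)t+1$ levels of $b$ in $[i_1,i_m]$ contains a vertex of $W\cap U$.

Suppose that $\kappa$ consecutive levels among these contain only one vertex of $W\cap U$ each. These vertices are then the only vertices of $D'$ on those levels. By (D1) they form a subpath $\Gamma$ of $D'$, which is a geodesic since $b$ is Lipschitz. The $r_0$-balls around its $\kappa-2r_0$ middle vertices lie in $U$ and within these $\kappa$ levels. So they contain no vertex of $W$ outside $\Gamma$. By (W1), $\Gamma$ is $r_0$-two-sided, contradicting \eqref{noclean}.

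Thus among any $\kappa$ consecutive levels in $[i_1,i_m]$, one contains a second vertex of $W\cap U$. With (W2) we obtain
\begin{equation}\label{gain}
|N(U)|\geq2|W\cap U|\geq2\big(1+\tfrac1\kappa\big)(m-1)t .
\end{equation}

\medskip
It remains to add up. Every vertex of $N(U)$ lies on one of the spheres $S_{x_{i_k}}(t)$. The vertices that \eqref{legs2} provides on these spheres lie in $U$, as $s<t$. On a given sphere they are distinct for distinct $(\sigma,s)$, as $d(x_{i-t},x_{i+t})\geq2t$. There are $2(m-1)$ choices for $(i_k,\sigma)$, and at least $t-3\eps r$ for $s$. Therefore
\[
\sum_{k=1}^m|S_{x_{i_k}}(t)|\geq(m-1)\Big(\big(6+\tfrac2\kappa\big)t-12\eps r\Big)-2\nu,
\]
where $\nu$ counts the pairs of an index $i_k$ and a bad triple for $i_k$ with first entry $t$. The numbers $m-1$ of the $t$ residue classes sum to $Kr-t\geq(K-1)r$. We sum over the classes and over $t$, use \eqref{bad}, and divide by $|I|=Kr$. This gives
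\[
\beta(r)\geq\Big(1-\frac1K\Big)\sum_{\theta r\leq t\leq(1-2\theta)r}\Big(\big(6+\tfrac2\kappa\big)t-12\theta^2r\Big)-6\Delta\theta r^2 .
\]
Taking $\theta$ small, $K$ large, and then $r$ large, we can bring the right-hand side divided by $r^2$ arbitrarily close to $3+1/\kappa$. This contradicts $r\in\cR$.
\end{proof}

\section{Questions}

Theorem~\ref{general} leaves room for finitely many exceptional radii, depending on $G$.

\begin{problem}\label{prob all}
Let $G$ be a connected graph that is not a quasi-tree and whose cycle space is generated by triangles. Is $\beta(r)\geq3r^2+3r+1$ for every $r$?
\end{problem}

About half of this bound holds at every radius. Indeed, the cycle of Lemma~\ref{fat} bounds a set of triangles, and counting this one side in the proof of Lemma~\ref{count} gives $\beta(r)\geq1+\sum_{t=1}^r(3t+1)=(r+1)(3r+2)/2$.

The remark after the proof of Theorem~\ref{main} gives a bottleneck constant of order $r^3$, and we see no reason for this to be optimal.

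\begin{problem}
What is the least $\delta(r)$ such that every planar triangulation with $\beta(r)<\tau(r)$ has the $\delta(r)$-bottleneck property?
\end{problem}

Finally, Lemma~\ref{sperner} is specific to triangles, but other lattices may have a similar extremal property.

\begin{problem}
If a quadrangulation of the plane is not a quasi-tree, must it satisfy $\beta(r)\geq2r^2+2r+1$, as $\Z^2$ does?
\end{problem}

\end{document}
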